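\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}

\begin{document}

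\title{The syzygies of Hodge ideals of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the minimal free resolutions of the Hodge ideals of a hyperplane arrangement $\cA$. They are linear, and their ranks are given by the Poincar\'e polynomial. For an arbitrary effective $\Q$-divisor supported on $\cA$, we express the graded Betti numbers of all Hodge ideals through finitely many cohomology groups on a log resolution. We then show that the Betti numbers of $I_p(\alpha D_{\cA})$ are determined by the intersection lattice for all arrangements if and only if $\alpha$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}

To an effective $\Q$-divisor $D$ on a smooth complex variety, Musta\c{t}\u{a} and Popa \cite{MP}, \cite{MP0} associate the \emph{Hodge ideals} $I_p(D)$, for $p\geq 0$. These record the Hodge filtration, in the sense of \cite{Saito}, on a twisted localization along $D$, and $I_0(D)$ is the multiplier ideal of $(1-\epsilon)D$ for small $\epsilon>0$. We are concerned here with divisors supported on a central arrangement $\cA=\{H_1,\ldots,H_d\}$, with $d\geq 1$, in an $n$-dimensional complex vector space $V$. The Hodge ideals are then homogeneous ideals in $S=\Sym(V^*)$. For $D_{\cA}=\sum_iH_i$, Dirks and Musta\c{t}\u{a} \cite[Theorem~1.1]{DM} used motivic Chern classes to express their Hilbert series through the Poincar\'e polynomial $\pi(\cA,x)$:
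\begin{equation}\label{eq_DM}
\sum_{p\geq 0}H_{I_p(D_{\cA})}(t)y^p=\frac{t^{d}}{(1-t)^n(1-t^dy)}\cdot\pi\left(\cA,\frac{1-t}{t(1-t^{d-1}y)}\right).
\end{equation}
They also asked what happens for rational coefficients.

A Hilbert series retains only alternating sums of the graded Betti numbers $\beta_{i,j}$. Our purpose is to determine the Betti numbers themselves, for all coefficients, and to decide when they are combinatorial. Let $r$ be the rank of $\cA$, and define integers $a_j$ by
$$\pi(\cA,x)=\sum_{j=0}^{r-1}a_jx^j(1+x)^{r-j}.$$
They are nonnegative, since they form the $h$-vector of the broken circuit complex \cite{Bjorner}.

\begin{thm}\label{thm_reduced}
For every $p\geq 0$, the ideal $I_p(D_{\cA})$ is generated in degree $(p+1)d-r-p$ and has a linear resolution. Its Betti numbers are given by
$$\sum_{p,i\geq 0}\beta_i\big(I_p(D_{\cA})\big)s^iy^p=\frac{1}{(1-y)^r}\cdot\sum_{j=0}^{r-1}a_j(1+s)^j(1+sy)^{r-1-j}.$$
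\end{thm}

The resolution, with its differentials, is written down in Theorem~\ref{thm_explicit}. Formula (\ref{eq_DM}) is its Euler characteristic: substitute $(-t,t^{d-1}y)$ for $(s,y)$ and multiply by $t^{d-r}/(1-t)^n$.

The theorem also gives information that cannot be read from a Hilbert series. For $W$ in the intersection lattice $L(\cA)$, let $\fp_W$ be the ideal of $W$ and let $\cA_W$ consist of the hyperplanes of $\cA$ containing $W$. We write $d_W$, $r_W$, and $c_W$ for the cardinality, the rank, and the number of connected components of the matroid of $\cA_W$.

\begin{cor}\label{cor_primary}
If the matroid of $\cA$ has $c$ connected components, then the projective dimension of $I_p(D_{\cA})$ is $\min\{r-1,r-c+p\}$. Moreover,
$$I_p(D_{\cA})=\bigcap_{r_W\geq 2,\ c_W\leq p+1}\fp_W^{\,(p+1)d_W-r_W-p}$$
is an irredundant primary decomposition.
\end{cor}

Consider now $D=\sum_i\alpha_iH_i$, with arbitrary $\alpha_i\in\Q_{>0}$, and put $|\alpha|=\sum_i\alpha_i$. There is no loss in assuming that $\cA$ is \emph{essential}, meaning that $r=n$. Let $\overline{D}$ be the divisor induced by $D$ on the space $\P(V)$ of lines in $V$. Choose a projective log resolution $\nu\colon Y\to\P(V)$ of $\overline{D}$ that is an isomorphism away from its support. We put $E=(\nu^*\overline{D})_{\rm red}$, $\cO_Y(1)=\nu^*\cO_{\P(V)}(1)$, and
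$$\cL=\cO_Y\big(\lceil|\alpha|\rceil\big)\otimes\cO_Y\big(-\lceil\nu^*\overline{D}\rceil\big),\qquad \cK=\ker\big(V^*\otimes\cO_Y\to\cO_Y(1)\big).$$
The numbers
$$h^q_{k,m}(D):=\dim H^q\big(Y,\Omega_Y^{n-1-k}(\log E)\otimes\cL\otimes\wedge^m\cK\big)$$
vanish unless $0\leq k,m,q\leq n-1$. They determine the Betti tables of all the Hodge ideals, with no cancellation.

\begin{thm}\label{thm_rational}
Suppose that $\cA$ is essential, and put $e_p=\lceil|\alpha|\rceil-n+p(d-1)$. For all $p,i\geq 0$ and $q\in\Z$, we have
$$\beta_{i,\,i+e_p+q}\big(I_p(D)\big)=\sum_{k=0}^{n-1}\binom{p-k+n-1}{n-1}\,h^q_{k,\,i+q-k}(D).$$
\end{thm}

One would like to replace the right-hand side by a combinatorial expression, as in Theorem~\ref{thm_reduced}. This might seem plausible, because the jumping numbers and the spectrum of an arrangement are combinatorial (see \cite{BS}). We show that it is impossible for every non-integral coefficient and every $p$, including the case of multiplier ideals.

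\begin{thm}\label{thm_sharp}
For every $\alpha\in\Q_{>0}\smallsetminus\Z$, there are arrangements $\cA$ and $\cB$ in the same vector space, with isomorphic intersection lattices, such that for every $p\geq 0$, the ideals $I_p(\alpha D_{\cA})$ and $I_p(\alpha D_{\cB})$ have the same Hilbert series, but different Betti numbers.

Consequently, given $\alpha\in\Q_{>0}$ and $p\geq 0$, the graded Betti numbers of $I_p(\alpha D_{\cA})$ are determined by $L(\cA)$ for all $\cA$ if and only if $\alpha\in\Z$.
\end{thm}

We also find the exact range of ranks. In rank at most $2$, the Betti numbers depend only on the coefficients of $D$ (Example~\ref{eg_rank2}). In rank $3$, neither the regularity nor the number of generators of Hodge ideals is combinatorial (Proposition~\ref{prop_ten}).

Let us indicate the relation with earlier work. The ideal $I_0(\alpha D_{\cA})$ was described as an intersection of powers of the $\fp_W$ by Musta\c{t}\u{a} \cite{Mustata}, and Teitler \cite{Teitler} showed that the $W$ with $c_W=1$ suffice. This is the decomposition in Corollary~\ref{cor_primary} for $p=0$. The Hodge and weight filtrations on localizations along arrangements are studied in \cite{BD} and \cite{LY}. Crowley and Larson \cite{CL} prove vanishing theorems on augmented wonderful varieties which are close in spirit to the case $p=0$ of Theorem~\ref{thm_reduced}. Linear resolutions and primary decompositions of products of linear ideals were obtained in \cite{CH} and \cite{CT}, and our deduction of Corollary~\ref{cor_primary} is modeled on these papers. The idea of studying syzygies of multiplier ideals through a Koszul complex on a log resolution is due to Lazarsfeld and Lee \cite{LL}. The additional point behind Theorem~\ref{thm_rational} is that the identity $dx_j=x_j\cdot d\log x_j$ splits the corresponding double complex for every $p$.

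Here is an outline of the paper. Section 2 contains two lemmas on Koszul complexes, and Section 3 collects what we need about the Hodge filtration. In Section 4 we prove Theorem~\ref{thm_rational} and derive a reciprocity law for Betti numbers. Section 5 treats reduced arrangements, and Section 6 is devoted to Theorem~\ref{thm_sharp}. We end with the example in rank $3$.

\section{Betti numbers and Koszul complexes}

Let $x_1,\ldots,x_n$ be a basis of $V^*$, with dual basis $\xi_1,\ldots,\xi_n$, and let $\fm=(x_1,\ldots,x_n)$. We put $\deg x_j=\deg dx_j=1$ and $\deg\xi_j=-1$, and we allow modules to be graded by a coset of $\Z$ in $\Q$. For a finitely generated graded $S$-module $N$, we write
$$\beta_{i,j}(N)=\dim\Tor_i^S(N,\C)_j,\qquad\beta_i(N)=\sum_j\beta_{i,j}(N),\qquad B_N(s,t)=\sum_{i,j}\beta_{i,j}(N)s^it^j.$$
We say that $N$ is \emph{$e$-linear} if $\beta_{i,j}(N)=0$ for $j\neq e+i$. By the long exact sequence of Tor, an extension of $e$-linear modules is $e$-linear, and Betti numbers are additive in such an extension.

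Denote by $\iota_j$ and $\varepsilon_j$ the operators on $\wedge^{\bullet}V^*$ of contraction with $\xi_j$ and of exterior multiplication by $x_j$. The groups $\Tor_i^S(N,\C)$ are computed by the Koszul complex $K(N)=N\otimes\wedge^{\bullet}V^*$, with differential $\kappa=\sum_jx_j\iota_j$. We use the same notation when $N$ is a sheaf, or a complex of sheaves, on a variety over $V$. In the latter case we take the total complex, with the usual sign rule.

\begin{lem}\label{lem_split}
Let $X$ be a variety over $V$ and $C^{\bullet}$ a bounded complex of $\cO_X$-modules. Suppose that its differential is $\sum_jx_ju_j$, where the $u_j\colon C^{\bullet}\to C^{\bullet+1}$ are $\cO_X$-linear and $u_ju_k=-u_ku_j$ for all $j,k$. Then there is an isomorphism of complexes
$$K(C^{\bullet})\simeq\bigoplus_kK(C^{-k})[k].$$
If the data are $\C^*$-equivariant, with each $u_j$ of degree $-1$, then the isomorphism is equivariant.
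\end{lem}

\begin{proof}
The two complexes have the same terms, and their differentials are $\sum_jx_j(\iota_j+u_j)$ and $\sum_jx_j\iota_j$. The operators $u_j$, $\iota_j$, $\varepsilon_j$ have square zero and anticommute with each other, except that $\iota_j\varepsilon_j+\varepsilon_j\iota_j=1$. Hence the operators $1+\varepsilon_ju_j$ commute with each other and have inverses $1-\varepsilon_ju_j$. They preserve both the cohomological and the internal degree. We have
$$\iota_j(1+\varepsilon_ju_j)=\iota_j+u_j+\varepsilon_ju_j\iota_j=(1+\varepsilon_ju_j)(\iota_j+u_j),$$
while $\iota_j$ and $u_j$ commute with $1+\varepsilon_ku_k$ for $k\neq j$. Therefore $\Phi=\prod_k(1+\varepsilon_ku_k)$ satisfies $\iota_j\Phi=\Phi(\iota_j+u_j)$ for all $j$, and it is the required isomorphism.
\end{proof}

The second lemma is standard.

\begin{lem}\label{lem_linear}
Let $N$ be $e$-linear and let $Z_i$ be the kernel of $\kappa$ on $N_e\otimes\wedge^iV^*$. Then $S\otimes_{\C}Z_{\bullet}$, with differential $\sum_jx_j\otimes\iota_j$, is the minimal free resolution of $N$.
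\end{lem}

\begin{proof}
The Koszul resolution of the diagonal gives the free resolution $S\otimes_{\C}N\otimes\wedge^{\bullet}V^*$ of $N$, with differential $\sum_jx_j\otimes\iota_j-1\otimes\kappa$. Since $\iota_j$ anticommutes with $\kappa$, it contains $S\otimes Z_{\bullet}$ as a subcomplex. Modulo $\fm$, the inclusion becomes $Z_{\bullet}\hookrightarrow K(N)$, which is a quasi-isomorphism because $N$ is $e$-linear. We conclude by the graded Nakayama lemma.
\end{proof}

\section{The Hodge filtration and logarithmic forms}

Let $\ell_i$ be a linear form defining $H_i$, let $f=\prod_i\ell_i$, and let $D=\sum_i\alpha_iH_i$, with $\alpha_i\in\Q_{>0}$. We identify quasi-coherent sheaves on $V$ with $S$-modules. The $\cD_V$-module
$$M=S[1/f]\cdot\ell^{-\alpha},\quad\text{where}\quad\ell^{-\alpha}=\prod_i\ell_i^{-\alpha_i},$$
carries a Hodge filtration compatible with the order filtration on $\cD_V$. We have $F_{-1}M=0$, and the Hodge ideals are defined in \cite{MP0} by $F_pM=I_p(D)\cdot f^{-p}\ell^{-\alpha}$. We grade $M$ by giving $\ell^{-\alpha}$ degree $-|\alpha|$. The Euler operator $\sum_jx_j\partial_{x_j}$ then acts on homogeneous elements as multiplication by the degree, and
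\begin{equation}\label{eq_shift}
B_{I_p(D)}(s,t)=t^{|\alpha|+pd}\cdot B_{F_pM}(s,t).
\end{equation}
Hodge ideals commute with smooth pull-back. Replacing $V$ by $V/\bigcap_iH_i$ therefore does not change their Betti numbers, and we may always assume that $\cA$ is essential.

We next recall the birational description of the filtration. Let $\psi\colon\widetilde{Y}\to V$ be a projective log resolution of $D$ that is an isomorphism away from its support, and let $\widetilde{E}=(\psi^*D)_{\rm red}$. For $p\geq 0$, consider the complex $C_p^{\bullet}$ with terms
\begin{equation}\label{eq_complex}
C_p^{-k}=\cO_{\widetilde{Y}}\big(-\lceil\psi^*D\rceil\big)\ell^{-\alpha}\otimes\Omega_{\widetilde{Y}}^{n-k}(\log\widetilde{E})\otimes_{\C}\Sym^{p-k}V,\qquad 0\leq k\leq n,
\end{equation}
and with differential $\eta\otimes P\mapsto\sum_j(dx_j\wedge\eta)\otimes\xi_jP$. This is a graded piece of the twisted logarithmic de Rham complex with coefficients in $\psi^*\cD_V$. By \cite[Theorem~8.1]{MP0}, the derived push-forwards of the filtered pieces of that complex are concentrated in degree $0$, where they give the modules $\omega_V\otimes F_pM$. Passing to successive quotients, we obtain
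\begin{equation}\label{eq_birational}
{\mathbf R}\psi_*C_p^{\bullet}\simeq\omega_V\otimes\Gr^F_pM.
\end{equation}
The isomorphism is canonical, so it respects the gradings when $\psi$ is $\C^*$-equivariant.

The following use of the Euler homotopy will allow us to go back from $\Gr_p^FM$ to $F_pM$.

\begin{lem}\label{lem_Euler}
The map $\Tor_i^S(F_{p-1}M,\C)_j\to\Tor_i^S(F_pM,\C)_j$ is zero for $j\neq 0$.
\end{lem}

\begin{proof}
The operator $\theta=\sum_k\partial_{x_k}\varepsilon_k$ maps $K(F_{p-1}M)$ to $K(F_pM)$, and
$$\kappa\theta+\theta\kappa=\sum_kx_k\partial_{x_k}+\sum_k\varepsilon_k\iota_k$$
is multiplication by $j$ in internal degree $j$.
\end{proof}

\section{Betti numbers and cohomology on a log resolution}

In this section $\cA$ is essential. We choose the coordinates $x_1,\ldots,x_n$ among the $\ell_i$, and we keep the notation $Y$, $E$, $\cL$, $\cK$ from the Introduction. One may take for $Y$ the wonderful model \cite{DP}, obtained by blowing up the strict transforms of the $\P(W)$, for $W\in L(\cA)\smallsetminus\{0,V\}$, in order of increasing dimension. For this model, the components of $E$ are indexed by these $W$, and the corresponding coefficients of $\nu^*\overline{D}$ are $\sum_{H_i\supseteq W}\alpha_i$.

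Let $\rho\colon\widetilde{Y}\to Y$ be the total space of $\cO_Y(-1)\subseteq V\otimes\cO_Y$, with zero section $Y_0$. The projection $\psi\colon\widetilde{Y}\to V$ is an equivariant log resolution as in Section 3, with
$$\psi^*D=|\alpha|\cdot Y_0+\rho^*\nu^*\overline{D}\quad\text{and}\quad\widetilde{E}=Y_0+\rho^*E.$$
Put $\delta=\lceil|\alpha|\rceil-|\alpha|\in[0,1)$. Since $\rho_*\cO_{\widetilde{Y}}=\bigoplus_{m\geq 0}\cO_Y(m)$, the line bundle $\widetilde{\cL}=\cO_{\widetilde{Y}}(-\lceil\psi^*D\rceil)\ell^{-\alpha}$ satisfies
\begin{equation}\label{eq_push}
\rho_*\widetilde{\cL}=\bigoplus_{m\geq 0}\cL(m),\quad\text{with }\cL(m)\text{ in degree }\delta+m.
\end{equation}
The invariant logarithmic form $d\log x_1$ takes the value $1$ on the Euler vector field, which generates the relative logarithmic tangent bundle of $\rho$. It thus gives equivariant splittings
\begin{equation}\label{eq_forms}
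\Omega^{n-k}_{\widetilde{Y}}(\log\widetilde{E})\simeq\rho^*\Omega_Y^{n-1-k}(\log E)\oplus\rho^*\Omega_Y^{n-k}(\log E).
\end{equation}

\begin{lem}\label{lem_Koszul}
Let $\cE$ be a locally free sheaf on $Y$. For every $m\in\Z$, we have
$${\mathbf H}^{-i}\big(\widetilde{Y},K(\rho^*\cE\otimes\widetilde{\cL})\big)_{\delta+m}\simeq H^{m-i}(Y,\cE\otimes\cL\otimes\wedge^m\cK).$$
\end{lem}

\begin{proof}
Since $\rho$ is affine, we may push forward to $Y$. By (\ref{eq_push}), the part of degree $\delta+m$ is zero for $m<0$. For $m\geq 0$, it is the tensor product of $\cE\otimes\cL$ with the complex
$$\wedge^mV^*\otimes\cO_Y\to\wedge^{m-1}V^*\otimes\cO_Y(1)\to\cdots\to\cO_Y(m),$$
placed in degrees $-m,\ldots,0$. As $V^*\otimes\cO_Y\to\cO_Y(1)$ is surjective, this complex is a right resolution of $\wedge^m\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rational}]
By (\ref{eq_birational}) and the projection formula,
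$$\Tor_i^S(\omega_V\otimes\Gr_p^FM,\C)\simeq{\mathbf H}^{-i}\big(\widetilde{Y},K(C_p^{\bullet})\big).$$
Every coordinate hyperplane belongs to $\cA$, so each $d\log x_j$ is a global section of $\Omega^1_{\widetilde{Y}}(\log\widetilde{E})$. The differential of $C_p^{\bullet}$ is therefore $\sum_jx_ju_j$, where
$$u_j(\eta\otimes P)=(d\log x_j\wedge\eta)\otimes\xi_jP.$$
These operators satisfy the hypotheses of Lemma~\ref{lem_split}, and we get a graded isomorphism
$$\Tor_i^S(\omega_V\otimes\Gr_p^FM,\C)\simeq\bigoplus_{k=0}^n{\mathbf H}^{-(i-k)}\big(\widetilde{Y},K(C_p^{-k})\big).$$
We evaluate the right-hand side by (\ref{eq_complex}), (\ref{eq_forms}), and Lemma~\ref{lem_Koszul}. Since $\omega_V$ is generated in degree $n$ and $\Sym^{p-k}V$ lies in degree $k-p$, we obtain
\begin{equation}\label{eq_Gr}
\begin{split}
\sum_{p\geq 0}B_{\Gr_p^FM}(s,t)y^p&=\frac{t^{\delta-n}}{(1-t^{-1}y)^n}\sum_{k,m,q}\big(h^q_{k,m}+h^q_{k-1,m}\big)s^{k+m-q}t^my^k\\
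&=\frac{(1+sy)\,t^{\delta-n}}{(1-t^{-1}y)^n}\sum_{k,m,q}h^q_{k,m}s^{k+m-q}t^my^k,
\end{split}
\end{equation}
where $h^q_{k,m}=h^q_{k,m}(D)$.

Only negative powers of $t$ occur in (\ref{eq_Gr}), because $m\leq n-1$ and $\delta<1$. By induction on $p$, it follows that $\Tor_i^S(F_pM,\C)_0=0$ for all $i$ and $p$. Lemma~\ref{lem_Euler} now shows that $F_{p-1}M\hookrightarrow F_pM$ induces the zero map on Tor in every degree, whence
$$B_{\Gr^F_pM}=B_{F_pM}+s\cdot B_{F_{p-1}M}.$$
Thus $\sum_pB_{F_pM}\,y^p$ is obtained by dividing (\ref{eq_Gr}) by $1+sy$. Using (\ref{eq_shift}), we conclude that
\begin{equation}\label{eq_series}
\sum_{p\geq 0}B_{I_p(D)}(s,t)y^p=\frac{t^{\lceil|\alpha|\rceil-n}}{(1-t^{d-1}y)^n}\sum_{k,m,q}h^q_{k,m}s^{k+m-q}t^{m+kd}y^k.
\end{equation}
The term indexed by $(k,m,q)$ contributes $\binom{p-k+n-1}{n-1}h^q_{k,m}s^{k+m-q}t^{e_p+k+m}$ to the coefficient of $y^p$. This gives the assertion.
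\end{proof}

\begin{rmk}\label{rmk_periodic}
Formula (\ref{eq_series}) shows that the $h^q_{k,m}(D)$ do not depend on $Y$. The isomorphism class of $\cL$ depends only on the $\alpha_i$ modulo $\Z$, so changing the $\alpha_i$ by integers only shifts the degrees in the Betti tables. The proof also applies to any effective $\C^*$-invariant $\Q$-divisor whose support contains $n$ independent hyperplanes. In that setting, $|\alpha|$ is the degree of $D$ and $d$ is the degree of its support.
\end{rmk}

\begin{cor}\label{cor_reciprocity}
Put $b^D_{i,q}(p)=\beta_{i,i+e_p+q}\big(I_p(D)\big)$ for $p\geq 0$.
\begin{enumerate}
\item[i)] Each $b^D_{i,q}$ is a polynomial in $p$ of degree at most $n-1$, and it is zero unless $0\leq q\leq n-1$. In particular, the Betti tables of $I_0(D),\ldots,I_{n-1}(D)$ determine all the others.
\item[ii)] The function $\reg I_p(D)-e_p$ is nondecreasing in $p$, and it is constant for $p\geq n-1$.
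\item[iii)] If $D'=\sum_i(\lceil\alpha_i\rceil-\alpha_i+\epsilon)H_i$, with $0<\epsilon\ll 1$ rational, then
$$b^{D'}_{i,q}(p)=(-1)^{n-1}\,b^D_{n-1-i,\,n-1-q}(-1-p).$$
\end{enumerate}
\end{cor}

\begin{proof}
The first two assertions are immediate from Theorem~\ref{thm_rational}. Since $\lceil-a+\epsilon\rceil=1-\lceil a\rceil$ for small $\epsilon>0$, the line bundle attached to $D'$ is $\cL^{-1}(1)\otimes\cO_Y(-E)$. We also have
$$\Omega_Y^{n-1-k}(\log E)^{\vee}\otimes\omega_Y\simeq\Omega_Y^k(\log E)\otimes\cO_Y(-E),\qquad(\wedge^m\cK)^{\vee}\simeq(\wedge^{n-1-m}\cK)(1).$$
Serre duality gives $h^q_{k,m}(D')=h^{n-1-q}_{n-1-k,\,n-1-m}(D)$. Assertion iii) follows from this and the identity $\binom{p+k}{n-1}=(-1)^{n-1}\binom{n-2-p-k}{n-1}$.
\end{proof}

\begin{eg}\label{eg_rank2}
If $n=1$, then $Y$ is a point. If $n=2$, then $Y=\P^1$ and $\Omega_Y^{1-k}(\log E)\otimes\cL\otimes\wedge^m\cK$, for $k,m\in\{0,1\}$, is a line bundle of degree
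$$(1-k)(d-2)+\lceil|\alpha|\rceil-\sum_i\lceil\alpha_i\rceil-m.$$
Hence in rank at most $2$, the graded Betti numbers of all $I_p(D)$ depend only on the $\alpha_i$.
\end{eg}

\section{The case of reduced arrangements}

We now take $D=D_{\cA}$. In this case $M=S[1/f]$, with its usual grading, and it underlies the mixed Hodge module $j_*\Q_U^H[n]$, where $j\colon U\hookrightarrow V$ is the complement of $\cA$. For $H\in\cA$, let $\cA'=\cA\smallsetminus\{H\}$ and let $\cA''$ be the reduced arrangement that $\cA'$ cuts on $H$. We mark the objects attached to these arrangements by one and two primes. The relation $\pi(\cA,x)=\pi(\cA',x)+x\cdot\pi(\cA'',x)$, see \cite[Theorem~2.56]{OT}, has the following counterpart for the Hodge filtration.

\begin{prop}\label{prop_deletion}
The graded $S$-module $F_pM/F_pM'$ has a finite filtration with successive quotients $(F_{p-k}M'')(k+1)$, for $0\leq k\leq p$.
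\end{prop}

\begin{proof}
Choose coordinates with $H=(x_n=0)$, and let $i\colon H\hookrightarrow V$ be the inclusion. The set $U$ is the complement in $U'$ of the smooth divisor $U''$. The functor $j'_*$ is exact, since $j'$ is an affine open immersion. Applying it to the localization sequence on $U'$ gives the exact sequence of mixed Hodge modules
$$0\to j'_*\Q^H_{U'}[n]\to j_*\Q^H_U[n]\to i_*j''_*\Q^H_{U''}[n-1](-1)\to 0.$$
The last term has underlying module $M/M'=\bigoplus_{k\geq 0}M''x_n^{-k-1}$. By strictness and the formula for the filtration on a direct image by a closed immersion, we have
$$F_pM/F_pM'=\bigoplus_{k=0}^pF_{p-k}M''\cdot x_n^{-k-1}.$$
Filtering by the order of the pole along $H$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_reduced}]
We may assume that $\cA$ is essential. By (\ref{eq_shift}), we need to show that $F_pM$ is $(-n-p)$-linear and that $b_{\cA}=\sum_{p,i}\beta_i(F_pM)s^iy^p$ is given by the stated formula. We use induction on $d$.

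If $d=n$, we can take $Y=\P^{n-1}$. Then $\cL$ and $\Omega_Y^1(\log E)$ are trivial, and $\wedge^m\cK=\Omega_Y^m(m)$ has no cohomology for $m>0$, by Bott's formula. The only nonzero $h^q_{k,m}$ are thus $h^0_{k,0}=\binom{n-1}{k}$. Theorem~\ref{thm_rational} gives linearity and $b_{\cA}=(1+sy)^{n-1}/(1-y)^n$. This is what we want, as $\pi(\cA,x)=(1+x)^n$.

If $d>n$, choose $H$ such that $\cA'$ is essential. We have $n\geq 2$, and $\cA''$ is essential in $H$. By induction, $F_pM'$ is $(-n-p)$-linear over $S$, and each $(F_{p-k}M'')(k+1)$ is $(-n-p)$-linear over $S/(x_n)$. Regarding a module over $S/(x_n)$ as an $S$-module multiplies its series $B$ by $1+st$, and so preserves linearity. Proposition~\ref{prop_deletion} implies that $F_pM$ is $(-n-p)$-linear and that
$$b_{\cA}=b_{\cA'}+\frac{1+s}{1-y}\cdot b_{\cA''}.$$
The relation between Poincar\'e polynomials reads $a_j=a'_j+a''_{j-1}$. Hence the expression in the theorem satisfies the same recursion.
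\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_primary}]
The integer $a_j$ is the coefficient of $x^{r-j}$ in the specialization $T(x,0)$ of the Tutte polynomial. This polynomial is multiplicative over connected components, and for each component it vanishes to order exactly $1$ at $x=0$, by \cite{Crapo}. The largest $j$ with $a_j\neq 0$ is therefore $r-c$. The coefficient of $y^p$ in $(1+s)^j(1+sy)^{r-1-j}(1-y)^{-r}$ has nonnegative coefficients and degree $\min\{j+p,r-1\}$ in $s$. This gives the projective dimension.

Put $e(W)=(p+1)d_W-r_W-p$. We claim that
\begin{equation}\label{eq_intersection}
I_p(D_{\cA})=\bigcap_{W\in L(\cA)\smallsetminus\{V\}}\fp_W^{e(W)}.
\end{equation}
We argue by induction on the rank, and we may assume that $\cA$ is essential. Near a point of $V\smallsetminus\{0\}$, the arrangement agrees with some $\cA_W$ of smaller rank. Hence the saturation of $I_p(D_{\cA})$ is the intersection of the terms in (\ref{eq_intersection}) with $W\neq 0$. An $e$-linear ideal agrees with its saturation in degrees $\geq e$ and is zero in lower degrees, so it is the intersection of its saturation with $\fm^e$. Taking $e=e(0)$ proves the claim.

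By (\ref{eq_intersection}), every associated prime of $S/I_p(D_{\cA})$ is some $\fp_W$ with $r_W\geq 2$. Such a prime is associated if and only if the maximal ideal is associated for the essential arrangement that $\cA_W$ induces on $V/W$. By the Auslander--Buchsbaum formula, this says that $I_p(D_{\cA_W})$ has projective dimension $r_W-1$, that is, $c_W\leq p+1$. The nontrivial terms in (\ref{eq_intersection}) are primary with distinct radicals. Discarding those whose radical is not associated leaves an irredundant decomposition.
\end{proof}

We next describe the resolution itself, assuming that $\cA$ is essential. For $W\in L(\cA)$, let $\Theta_W\subseteq M$ be the span of the fractions $1/\prod_{i\in I}\ell_i$, where $(\ell_i)_{i\in I}$ is a basis of $W^{\perp}\subseteq V^*$. We write $\Theta$ for $\Theta_{\{0\}}$. The ring $\Sym V$ acts on $M$ by differential operators with constant coefficients. We will use the following result of Brion--Vergne \cite{BV} and Orlik--Terao, in the form given in \cite[Propositions~2.1--2.3]{Terao}: the induced map
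\begin{equation}\label{eq_Terao}
\bigoplus_{W\in L(\cA)}\Sym(V/W)\otimes\Theta_W\to M
\end{equation}
is injective, and $\dim\Theta$ is the leading coefficient $\sum_ja_j$ of $\pi(\cA,x)$.

Fix a generator $v_W$ of each line $W\in L(\cA)$. There are linear maps $\tau_W\colon\Theta\to\Theta_W$ such that
\begin{equation}\label{eq_tau}
\sum_j\xi_j\otimes x_j\phi=\sum_{\dim W=1}v_W\otimes\tau_W(\phi)\quad\text{for all }\phi\in\Theta.
\end{equation}
Indeed, the left-hand side does not depend on the coordinates, and for $\phi=1/\prod_{i\in I}\ell_i$ it has the required form in the coordinates $(\ell_i)_{i\in I}$. The maps are well defined by (\ref{eq_Terao}).

We regard $\Sym^pV\otimes\wedge^kV\otimes\Theta$ as the space of $\Theta$-valued $k$-forms on $V^*$ with homogeneous coefficients of degree $p$. Let $Z_p^k$ be the subspace of \emph{closed} forms $\omega$ such that, for every line $W\in L(\cA)$, the pull-back of $\tau_W(\omega)$ to the hyperplane $W^{\perp}$ is zero.

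\begin{thm}\label{thm_explicit}
If $\cA$ is essential, then the minimal free resolution of $I_p(D_{\cA})$ is
$$0\to S\otimes Z_p^1\to S\otimes Z_p^2\to\cdots\to S\otimes Z_p^n\to I_p(D_{\cA})\to 0.$$
The differential is $g\otimes\omega\mapsto\sum_jx_jg\otimes(d\xi_j\wedge\omega)$, and the augmentation sends $P\,d\xi_1\wedge\cdots\wedge d\xi_n\otimes\phi$ to $f^{p+1}\cdot P(\partial)\phi$.
\end{thm}

\begin{proof}
Each fraction spanning $\Theta$ lies in $F_0$ of the localization along a normal crossing subarrangement, hence in $F_0M$. Therefore (\ref{eq_Terao}) embeds $\Sym^pV\otimes\Theta$ in $(F_pM)_{-n-p}$. By Theorem~\ref{thm_reduced}, the latter space has dimension $\binom{p+n-1}{n-1}\sum_ja_j$, so the two are equal.

We apply Lemma~\ref{lem_linear}, identifying $\wedge^iV^*$ with $\wedge^{n-i}V$ in such a way that $\iota_j$ becomes multiplication by $d\xi_j$. The relation
$$x_jP(\partial)\phi=P(\partial)(x_j\phi)-\frac{\partial P}{\partial\xi_j}(\partial)\phi$$
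and (\ref{eq_tau}) show that, in terms of the direct sum in (\ref{eq_Terao}),
$$\kappa(\omega)=-d\omega+\sum_{\dim W=1}dv_W\wedge\overline{\tau_W(\omega)}.$$
Here the bar denotes reduction of the coefficients modulo $v_W$. The expression vanishes exactly when all its terms do, and the term indexed by $W$ vanishes exactly when $\tau_W(\omega)$ pulls back to zero on $W^{\perp}=(v_W=0)$. The kernel of $\kappa$ in homological degree $i$ is thus $Z_p^{n-i}$. It is zero for $i=n$, since an ideal has projective dimension at most $n-1$.
\end{proof}

\begin{rmk}
The description of the wonderful model shows that $\cL$ is trivial whenever $\sum_i(\lceil\alpha_i\rceil-\alpha_i)<1$, and that $\cL\simeq\cO_Y(1)\otimes\cO_Y(-E)$ whenever $|\alpha|\leq 1$. In both cases all $I_p(D)$ have linear resolutions. Their ranks are given by Theorem~\ref{thm_reduced} in the first case, and by that theorem and Corollary~\ref{cor_reciprocity}~iii) in the second.
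\end{rmk}

\section{The case of non-integral coefficients}

The pairs in Theorem~\ref{thm_sharp} will be a special and a general member of a family. By a \emph{family with constant lattice} we mean an algebraic family of essential arrangements $\cA_u=\{H_1(u),\ldots,H_d(u)\}$, parametrized by a smooth irreducible variety $T$, such that $\dim\bigcap_{i\in I}H_i(u)$ is independent of $u\in T$ for every $I$.

\begin{lem}\label{lem_family}
Given such a family and $\alpha\in\Q_{>0}$, put $D_u=\alpha D_{\cA_u}$.
\begin{enumerate}
\item[i)] Each $h^q_{k,m}(D_u)$ is upper semicontinuous in $u$, and the Hilbert series of each $I_p(D_u)$ is independent of $u$.
\item[ii)] Suppose that some $h^q_{k,m}(D_{u_0})$ exceeds its general value. Then there is a dense open subset of $T$ on which
$$\beta_{k+m-q}\big(I_p(D_{u_0})\big)>\beta_{k+m-q}\big(I_p(D_u)\big)\quad\text{for all }p\geq k.$$
\end{enumerate}
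\end{lem}

\begin{proof}
The blow-ups defining the wonderful model can be performed over $T$. They give a smooth projective family with a relative simple normal crossing divisor, and the coefficients of $\nu^*\overline{D}_u$ are constant. The sheaves defining $h^q_{k,m}(D_u)$ are thus the restrictions to the fibers of locally free sheaves. Hence $h^q_{k,m}(D_u)$ is upper semicontinuous and $\sum_q(-1)^qh^q_{k,m}(D_u)$ is constant. Setting $s=-1$ in (\ref{eq_series}) gives i). For ii), take the open set on which all of these finitely many numbers are minimal, and apply Theorem~\ref{thm_rational}.
\end{proof}

By Theorem~\ref{thm_rational}, every graded Betti number of $I_0(D)$ is one of the $h^q_{0,m}(D)$. It is therefore enough to make a Betti number of a multiplier ideal jump. We first do this for weighted collections of subspaces.

A \emph{weighted system} is a finite list of nonzero subspaces $\Lambda_i\subseteq V^*$ with weights $w_i\in\Q_{>0}$. For a set of indices $A$, let $\Lambda_A=\sum_{i\in A}\Lambda_i$ and $w_A=\sum_{i\in A}w_i$. The ideal of the system is
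$$J=\bigcap_A(\Lambda_A)^{\lceil w_A\rceil-\dim\Lambda_A},$$
where $(\Lambda)$ is the ideal generated by $\Lambda$ and nonpositive powers are equal to $S$. For an arbitrary subspace $\Lambda\subseteq V^*$, taking $A=\{i\mid\Lambda_i\subseteq\Lambda\}$ shows that
\begin{equation}\label{eq_any_subspace}
J\subseteq(\Lambda)^{\lceil w(\Lambda)\rceil-\dim\Lambda},\quad\text{where}\quad w(\Lambda)=\sum_{\Lambda_i\subseteq\Lambda}w_i.
\end{equation}
Thus $J$ is the intersection of these powers over any collection of subspaces that includes all the $\Lambda_A$. In this language, the formula for multiplier ideals in \cite{Mustata} says that $I_0(\alpha D_{\cA})$ is the ideal of the system of lines $\C\ell_i$, each with weight $\alpha$.

Given a weighted system, let $G_i$ be a list of $m_i$ elements of $\Lambda_i$, and put $G=\bigsqcup_iG_i$ and $G_A=\bigsqcup_{i\in A}G_i$. We say that $G$ is \emph{generic} if
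\begin{equation}\label{eq_Rado}
\dim\langle G'\rangle=\min_A\big(\dim\Lambda_A+|G'\smallsetminus G_A|\big)\quad\text{for all }G'\subseteq G.
\end{equation}
The inequality $\leq$ always holds, so this is an open condition. It is satisfied by a general choice of $G$, by Rado's theorem \cite{Rado} (see also \cite[Section~1]{CT}). If all $\Lambda_i$ have dimension at least $2$, then the elements of a generic $G$ define distinct hyperplanes.

\begin{lem}\label{lem_generic}
Let $0<\alpha<1$. Suppose that $w_i=m_i\alpha$ and $\dim\Lambda_i\geq 2$ for all $i$. If $\cA$ is the arrangement defined by a generic $G$, then $I_0(\alpha D_{\cA})=J$.
\end{lem}

\begin{proof}
The space $\Lambda_A$ contains $G_A$, and $\alpha|G_A|=w_A$. Applying (\ref{eq_any_subspace}) to the system of lines gives $I_0(\alpha D_{\cA})\subseteq J$. Conversely, let $G'\subseteq G$ and let $A$ achieve the minimum in (\ref{eq_Rado}). The inclusion $\langle G'\rangle\subseteq\Lambda_A+\langle G'\smallsetminus G_A\rangle$ is then an equality for dimension reasons, so $\Lambda_A\subseteq\langle G'\rangle$. Since $\alpha<1$, we also have $\alpha|G'|-\dim\langle G'\rangle\leq w_A-\dim\Lambda_A$. Hence $J\subseteq(G')^{\lceil\alpha|G'|\rceil-\dim\langle G'\rangle}$ for every $G'$, which is the reverse inclusion.
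\end{proof}

We come to the main construction. As in the example of Ardila and Postnikov for power ideals \cite{AP}, the condition that the lattice does not see is the collinearity of three points. Let $X=\langle x_1,x_2,x_3\rangle$ and, for $\lambda\in\C$, put
$$P_1=\langle x_1,x_3\rangle,\qquad P_2=\langle x_2,x_3\rangle,\qquad P_3=\langle x_1+x_2,\ x_3+\lambda x_1\rangle.$$
Any two of these planes span $X$. The intersection $P_1\cap P_2\cap P_3$ is a line if $\lambda=0$ and is zero otherwise.

Fix an integer $b\geq 2$, and let $N=4b$. Let $\Sigma$ be a set of $2N$ elements, divided into $N$ pairs. We give each $v\in\Sigma$ a color $\chi(v)\in\{1,2,3\}$, so that $b$ pairs have colors $\{1,2\}$, $b+1$ pairs have colors $\{1,3\}$, and $2b-1$ pairs have colors $\{2,3\}$. The color classes have $2b+1$, $3b-1$, and $3b$ elements. These three numbers lie in $(2b,3b]$.

Introduce variables $z_v$, for $v\in\Sigma$, and let $J(\lambda)\subseteq\C[x,z]$ be the ideal of the following weighted system:
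\begin{enumerate}
\item[a)] $\langle z_v\rangle$, with weight $1$, for every $v\in\Sigma$;
\item[b)] $\langle z_v,z_{v'}\rangle$, with weight $1/b$, for each of the $N$ pairs $\{v,v'\}$;
\item[c)] $P_{\chi(v)}\oplus\langle z_v\rangle$, with weight $1/b$, for every $v\in\Sigma$.
\end{enumerate}
Every sum of these subspaces has the form $Q\oplus\langle z_v\mid v\in R\rangle$, with $Q\in\{0,P_1,P_2,P_3,X\}$ and $R\subseteq\Sigma$, and its dimension does not depend on $\lambda$. The ideal $J(\lambda)$ is graded by $\Z\times\Z^{\Sigma}$, using the total degree in $x$ and the degree in each $z_v$.

\begin{prop}\label{prop_jump}
In multidegree $(1;1,\ldots,1)$, the group $\Tor_N\big(J(\lambda),\C\big)$ is isomorphic to $P_1\cap P_2\cap P_3$.
\end{prop}

\begin{proof}
For $\sigma\subseteq\Sigma$, let $J_{\sigma}$ be the ideal of those $g\in\C[x]$ for which $g\prod_{v\notin\sigma}z_v\in J(\lambda)$. For $R\subseteq\Sigma$, let $n(R)$ be the number of the $N$ pairs contained in $R$, and let $R_Q=\{v\in R\mid P_{\chi(v)}\subseteq Q\}$. The total weight of $Q\oplus\langle z_v\mid v\in R\rangle$ is $|R|+\big(n(R)+|R_Q|\big)/b$. Hence a nonzero $g$ lies in $J_{\sigma}$ if and only if
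\begin{equation}\label{eq_order}
\ord_Q(g)\geq\left\lceil\frac{n(R)+|R_Q|}{b}\right\rceil-|R\smallsetminus\sigma|-\dim Q\quad\text{for all }Q\text{ and }R.
\end{equation}
Here $\ord_Q$ is the order with respect to the ideal $(Q)$, so that $\ord_0(g)=0$.

If $\sigma$ contains a pair, take this pair for $R$ and take $Q=0$. Then (\ref{eq_order}) fails, so $J_{\sigma}=0$. The sets containing no pair are the faces of a simplicial $(N-1)$-sphere $\Delta$, the boundary of the cross-polytope. Let $\sigma\in\Delta$. Removing from $R$ an element outside $\sigma$ lowers $|R\smallsetminus\sigma|$ by $1$ and lowers the fraction in (\ref{eq_order}) by at most $2/b\leq 1$. The right-hand side of (\ref{eq_order}) therefore attains its maximum at a subset of $\sigma$, and hence at $R=\sigma$. If $\sigma_i$ denotes the set of elements of color $i$ in $\sigma$, we get
\begin{equation}\label{eq_J_sigma}
J_{\sigma}=(X)^{\lceil|\sigma|/b\rceil-3}\cap\bigcap_{i=1}^3(P_i)^{\lceil|\sigma_i|/b\rceil-2}.
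\end{equation}

In the given multidegree, the $i$th term of the Koszul complex of $J(\lambda)$ is
$$\bigoplus_{|\sigma|=i}(J_{\sigma})_1\ \oplus\bigoplus_{|\sigma|=i-1}X\otimes(J_{\sigma})_0.$$
We have $J_{\sigma}=0$ for $|\sigma|>N$, and (\ref{eq_J_sigma}) gives $(J_{\sigma})_0=0$ for $|\sigma|\geq N-1$. The group in the statement is thus the kernel of
$$\bigoplus_{|\sigma|=N}(J_{\sigma})_1\to\bigoplus_{|\sigma|=N-1}(J_{\sigma})_1.$$
This map is the restriction of the top boundary map of $\Delta$ with coefficients in $X$. Since $\Delta$ is a sphere, its top cycles are the multiples $g\cdot[\Delta]$ of the fundamental cycle, with $g\in X$. The kernel is therefore $\bigcap_{\sigma}(J_{\sigma})_1$, where $\sigma$ runs over the facets of $\Delta$.

For a facet $\sigma$, the exponent of $(X)$ in (\ref{eq_J_sigma}) is $1$, and the exponent of $(P_i)$ is at most $1$, as $|\sigma_i|\leq 3b$. The two elements of a pair have different colors, so some facet contains all the elements of color $i$. There are more than $2b$ of them, so for this facet the exponent of $(P_i)$ is $1$. We conclude that the intersection is $P_1\cap P_2\cap P_3$.
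\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
By Remark~\ref{rmk_periodic}, we may assume that $0<\alpha<1$. Let $b\geq 2$ be the denominator of $\alpha$, and let $(\Lambda_i(\lambda),w_i)$ be the weighted system above.

We begin by turning the weights into multiples of $\alpha$. Since $w_i\in\frac{1}{b}\Z$, there are arbitrarily large integers $m_i$ such that $k_i=m_i\alpha-w_i$ is an integer. We choose them so that $k_i\geq 1$ and $m_i\geq k_i+3$. For each $i$, introduce $k_i$ new variables, and let $\widetilde{\Lambda}_i(\lambda)$ be spanned by $\Lambda_i(\lambda)$ and these variables. We give this space weight $m_i\alpha=w_i+k_i$. The ideal of the new system is
$$\widetilde{J}(\lambda)=\bigcap_A\big(\widetilde{\Lambda}_A(\lambda)\big)^{\lceil w_A\rceil-\dim\Lambda_A(\lambda)}.$$
It is graded by $\Z\times\Z^{\Sigma}\times\Z$, where the last factor records the degree in the new variables. The part of degree $0$ for this last grading is $J(\lambda)$, and the same holds for the Koszul complexes. By Proposition~\ref{prop_jump}, the group $\Tor_N(\widetilde{J}(\lambda),\C)$ in multidegree $(1;1,\ldots,1;0)$ has dimension $1$ for $\lambda=0$ and vanishes for $\lambda\neq 0$.

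Let $T$ be the set of pairs $u=(\lambda,G)$, where $G$ is a generic choice of $m_i$ elements in each $\widetilde{\Lambda}_i(\lambda)$. The dimensions of the $\widetilde{\Lambda}_A(\lambda)$ are constant, so $T$ is an open subset of a vector bundle over $\A^1$, and it meets every fiber. Since $2\leq\dim\widetilde{\Lambda}_i(\lambda)\leq m_i$, formula (\ref{eq_Rado}) shows that the corresponding arrangements $\cA_u$ are essential and form a family with constant lattice. Lemma~\ref{lem_generic} gives $I_0(\alpha D_{\cA_u})=\widetilde{J}(\lambda)$.

It remains to check that the jump is not compensated in other multidegrees. Each multigraded piece of $\widetilde{J}(\lambda)$ is an intersection of subspaces of constant dimension that vary algebraically with $\lambda$, so its dimension is upper semicontinuous. By Lemma~\ref{lem_family}~i), the sum of these dimensions in each total degree is constant. Hence each of them is constant, and the pieces form vector bundles over $\A^1$. It follows that the dimension of the Koszul homology is upper semicontinuous in every multidegree. Therefore $\beta_{N,2N+1}(\widetilde{J}(0))$ exceeds the general value of $\beta_{N,2N+1}(\widetilde{J}(\lambda))$.

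Choose $u_0\in T$ over $\lambda=0$. We have shown that some $h^q_{0,m}(\alpha D_{\cA_{u_0}})$, with $m-q=N$, exceeds its general value. By Lemma~\ref{lem_family}, the arrangements $\cA=\cA_{u_0}$ and $\cB=\cA_u$, for general $u$, have the required properties for every $p$. The last assertion of the theorem follows, since the case $\alpha\in\Z$ is covered by Theorem~\ref{thm_reduced} and Remark~\ref{rmk_periodic}.
\end{proof}

\section{An example: ten lines in the plane}

The arrangements in the previous section have large rank. For suitable coefficients, the same phenomenon occurs in the smallest rank allowed by Example~\ref{eg_rank2}.

\begin{prop}\label{prop_ten}
There are arrangements $\cA$ and $\cB$ of ten planes in $\C^3$, with isomorphic intersection lattices, such that the following hold:
\begin{enumerate}
\item[i)] The ideals $I_p(\frac{7}{10}D_{\cA})$ and $I_p(\frac{7}{10}D_{\cB})$ have different Betti numbers for every $p\geq 0$, and different regularity for $p=0$.
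\item[ii)] The ideals $I_p(\frac{1}{3}D_{\cA})$ and $I_p(\frac{1}{3}D_{\cB})$ have different minimal numbers of generators for every $p\geq 2$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a set of three distinct nonzero elements of $\Z/11\Z$ with sum zero a \emph{block}. There are $\binom{11}{3}/11=15$ three-element subsets with sum zero, and five of them contain $0$. Hence there are ten blocks, and by multiplicative symmetry each nonzero element lies in three of them. No three blocks are pairwise disjoint: the nonzero elements add up to zero, so the one left over would be zero.

Let $\mathcal{R}\subseteq(\P^2)^{10}$ be the set of tuples $\Gamma=(p_a)_{a\neq 0}$ of distinct points whose collinear triples are exactly the blocks. Each $\Gamma$ determines ten distinct lines. Among any three of them, two meet at a point of $\Gamma$. Thus the points of $\Gamma$ are triple points, all other intersection points are double, and the lattice does not depend on $\Gamma$.

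The nonzero elements of a subgroup of order $11$ of a smooth plane cubic, with a flex as origin, give a point $\Gamma_0\in\mathcal{R}$. Let $\mathcal{R}_0$ be an irreducible component through $\Gamma_0$. Since $\mathcal{R}$ is locally defined by ten equations, $\dim\mathcal{R}_0\geq 10$.

We claim that a general $\Gamma\in\mathcal{R}_0$ lies on no cubic. By B\'ezout's theorem, $\Gamma_0$ lies on only one cubic. If the claim were false, a general $\Gamma$ would therefore lie on a unique cubic, and this cubic would be smooth. On a fixed smooth cubic, with a flex as origin, the points satisfy $p_a+p_{2a}+p_{8a}=0$ for all $a\neq 0$. As $2$ is a primitive root modulo $11$, the matrix of this system is circulant, with eigenvalues $1+\zeta+\zeta^3$ for $\zeta^{10}=1$. These are nonzero, since $1+z+z^3$ is irreducible over $\Q$ and is not cyclotomic. The system thus has finitely many solutions. This would give $\dim\mathcal{R}_0\leq 9$, and the claim follows.

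Let $\cA$ correspond to $\Gamma_0$ and $\cB$ to a general $\Gamma\in\mathcal{R}_0$. After resolving the singularities of $\mathcal{R}_0$, we may use Lemma~\ref{lem_family}. For each member of the family, take for $Y$ the blow-up of $\P^2$ along $\Gamma$, with exceptional divisor $E_{\Gamma}$. Then $\cO_Y(E)\simeq\cO_Y(10)(-2E_{\Gamma})$ and $\omega_Y\simeq\cO_Y(-3)(E_{\Gamma})$. The line bundle $\cN=\cO_Y(3)(-E_{\Gamma})$ has $h^0=h^1=1$ for $\cA$ and $h^0=h^1=0$ for $\cB$.

For the coefficient $\frac{7}{10}$, we find $\cL\simeq\cO_Y(-3)$, so $h^q_{0,2}=h^q(Y,\cN)$. By Lemma~\ref{lem_family}, the second Betti numbers differ for all $p\geq 0$. Moreover, $e_0=4$ and $I_0=I_{\Gamma}\cap\fm^4$, where $I_{\Gamma}$ is the ideal of $\Gamma$. For $\cB$, the points impose independent conditions on cubics, so $I_{\Gamma}$ is $4$-regular and $\reg I_0=4$. For $\cA$, we have $\beta_{1,6}(I_0)=h^1_{0,2}=1$, so $\reg I_0\geq 5$. This proves i).

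For the coefficient $\frac{1}{3}$, we find $\cL\simeq\cO_Y(4)(-E)\simeq\omega_Y\otimes\cN^{-1}$. Serre duality gives $h^2_{2,0}=h^0(Y,\cN)$. By Lemma~\ref{lem_family}, the numbers $\beta_0(I_p)$ differ for all $p\geq 2$, which is ii).
\end{proof}

\begin{thebibliography}{MP19b}

\bibitem[AP15]{AP} F.~Ardila and A.~Postnikov, \emph{Two counterexamples for power ideals of hyperplane arrangements}, arXiv:1211.1368; published as a correction in Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[BD24]{BD} D.~Bath and H.~Dakin, \emph{The Hodge filtration and parametrically prime divisors}, preprint arXiv:2408.02601 (2024).

\bibitem[Bj\"o92]{Bjorner} A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, Matroid applications, Cambridge Univ. Press, Cambridge, 1992, 226--283.

\bibitem[BV99]{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes. I. Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 715--741.

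\bibitem[BS10]{BS} N.~Budur and M.~Saito, \emph{Jumping coefficients and spectrum of a hyperplane arrangement}, Math. Ann. \textbf{347} (2010), 545--579.

\bibitem[CH03]{CH} A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152.

\bibitem[CT19]{CT} A.~Conca and M.~C.~Tsakiris, \emph{Resolution of ideals associated to subspace arrangements}, arXiv:1910.01955 (2019).

\bibitem[Cra67]{Crapo} H.~Crapo, \emph{A higher invariant for matroids}, J. Combinatorial Theory \textbf{2} (1967), 406--417.

\bibitem[CL26]{CL} C.~Crowley and M.~Larson, \emph{Cohomological aspects of power ideals}, preprint arXiv:2604.06601 (2026).

\bibitem[DP95]{DP} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[DM20]{DM} B.~Dirks and M.~Musta\c{t}\u{a}, \emph{The Hilbert series of Hodge ideals of hyperplane arrangements}, arXiv:2003.11681 (2020).

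\bibitem[LL07]{LL} R.~Lazarsfeld and K.~Lee, \emph{Local syzygies of multiplier ideals}, Invent. Math. \textbf{167} (2007), 409--418.

\bibitem[LY26]{LY} A.~C.~L\H{o}rincz and R.~Yang, \emph{Filtrations on D-modules and multiplicities of roots of Bernstein--Sato polynomials}, preprint arXiv:2609.05215 (2026).

\bibitem[Mus06]{Mustata} M.~Musta\c{t}\u{a}, \emph{Multiplier ideals of hyperplane arrangements}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5015--5023.

\bibitem[MP19a]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1268.

\bibitem[MP19b]{MP0} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\Q$-divisors: birational approach}, J. \'Ec. polytech. Math. \textbf{6} (2019), 283--328.

\bibitem[OT92]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss., vol.~300, Springer-Verlag, Berlin, 1992.

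\bibitem[Rad42]{Rado} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford Ser. \textbf{13} (1942), 83--89.

\bibitem[Sai90]{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Tei08]{Teitler} Z.~Teitler, \emph{A note on Musta\c{t}\u{a}'s computation of multiplier ideals of hyperplane arrangements}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1575--1579.

\bibitem[Ter02]{Terao} H.~Terao, \emph{Algebras generated by reciprocals of linear forms}, J. Algebra \textbf{250} (2002), 549--558.

\end{thebibliography}

\end{document}
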